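\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\def\R{\mathbb R}\def\C{\mathbb C}\def\B{\mathcal B}\def\Dom{\mathcal D}
\def\cA{\mathcal A}\def\cP{\mathcal P}\def\cJ{\mathcal J}\def\cL{\mathcal L}
\def\cH{\mathcal H}\def\K{\mathcal K}\def\bL{\mathbf L}\def\sD{\mathsf D}
\def\trb{\mathscr T}\def\eps{\varepsilon}
\def\ind#1{{}^b\!#1}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Boundary value problems on stratified spaces]{Boundary value problems for elliptic wedge operators of arbitrary order on stratified spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an $L^2$ theory of differential boundary value problems for elliptic wedge operators of any order on compact stratified spaces of any depth. Conditions are imposed along every singular stratum, and the indicial roots may vary and branch along each of them. Trace bundles and trace maps are constructed one stratum after another. A Shapiro--Lopatinskii condition at each stratum then yields a Fredholm realization with compactly embedded domain, and we describe this domain and the adjoint explicitly. The condition is also necessary for the tangential elliptic estimates.
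\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the $L^2$ theory of boundary value problems for general elliptic wedge operators, of any order, on compact stratified spaces of any depth. Krainer and Mendoza \cite{KM16} built such a theory for first order operators on spaces with one smooth edge, without assuming constant indicial roots. They left higher order as the next problem, and Mazzeo and Vertman \cite{MV} recorded the lack of a complete elliptic theory for iterated edges. We treat the two problems together, for boundary conditions given by differential operators.

Near a point of a singular stratum $Y$, a stratified space $X$ is the product of a piece of $Y$ with the cone over a link $Z$, which is again stratified. With $x$ the radial variable and $y$ coordinates on $Y$, a wedge operator of order $m\ge1$ has the form
\begin{equation*}
A=x^{-m}\sum_{k+|\alpha|\le m}A_{k\alpha}(x,y)(xD_y)^\alpha(xD_x)^k ,
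\end{equation*}
where the $A_{k\alpha}$ are smooth families of wedge operators of order $m-k-|\alpha|$ on $Z$. The class contains the Dirac and Laplace operators of iterated wedge metrics. It also contains every differential operator with smooth coefficients on a manifold with corners, once the corners are blown up. In the latter case the indicial roots along an edge change with the dihedral angle.

Boundary conditions must be chosen one stratum at a time. Suppose elliptic conditions have been imposed on the strata that meet the link of $Y$. They give a domain for the indicial family at $Y$, and hence indicial roots. As in \cite{KM16}, we assume that no root lies on the two lines bounding the critical strip. We prove that the roots inside the strip define a smooth trace bundle $\trb$ (Proposition~\ref{bundle}), and we construct a trace map $\gamma$ (Section~\ref{sec-trace}). A boundary condition at $Y$ is an equation $\Pi\gamma u=0$, where $\Pi$ is a differential projection that has a principal part $\Pi_\wedge$ under dilations. The two natural domains of the normal family differ by exactly one fiber of $\trb$ (Theorem~\ref{quotient}), so $\Pi_\wedge$ defines a realization of that family. The Shapiro--Lopatinskii condition asks that this realization be invertible off the zero section.

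The main result is Theorem~\ref{main}. If the Shapiro--Lopatinskii condition holds at every stratum, then $A$ is Fredholm on the domain defined by the boundary conditions, and this domain embeds compactly in $L^2$. Every element of the domain is a convergent sum of explicit singular functions and has $m$ derivatives along each stratum. The Hilbert space adjoint is the realization of the adjoint problem. Conversely, at each stratum the tangential estimates for the problem and its adjoint force the Shapiro--Lopatinskii condition.

There are two obstacles. For $m>1$ the maximal domain is not preserved by cut-off functions, as noted in \cite{KM16}. In depth greater than one, the domain of the indicial family depends on the point of the edge, and even on the Mellin variable, because the conditions on the link involve derivatives in $x$. Coefficients cannot be frozen on such a domain. We therefore replace the domain by a redundant parametrization. It consists of a fixed Hilbert space of coefficients and an operator $J$ that sums singular functions over all strata and all dyadic scales. The coefficients can be cut off, and $AJ$ depends smoothly on the base point in operator norm. Since $J$ is far from injective we construct only right inverses, and Green's formula supplies the rest.

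We do not treat pseudodifferential or Atiyah--Patodi--Singer conditions, which \cite{KM16} allows, nor roots on the two critical lines.

\medskip
For a single edge, the earlier work includes the calculus of Mazzeo \cite{Maz}, the description of the minimal domain in \cite{GKM}, the second order Friedrichs extension \cite{KM18}, and boundary problems of any order with constant roots \cite{MV,Us}. In arbitrary depth, closed extensions have been analyzed for Dirac and Laplace type operators by Albin, Leichtnam, Mazzeo and Piazza \cite{ALMP12,ALMP18}, Albin and Gell-Redman \cite{AGR}, and Hartmann, Lesch and Vertman \cite{HLV}. For weighted spaces, operator algebras and the Dirichlet problem in corner domains see \cite{MP,Sch,NSS,Dau}.

Several ideas used here come from these and other sources. The induction over strata follows \cite{ALMP18}. The trace bundle, the definition of traces through the Green form, and the doubling of $A$ with its adjoint are from \cite{KM13,KM16}. Freezing coefficients with a large parameter is the method of Agranovich and Vishik \cite{AV}. The redundant dyadic sums are modeled on atomic decompositions \cite{FJ}, and the mollification in Lemma~\ref{pencil} is a form of Schulze's kernel cut-off.

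\section{Wedge operators and their domains}

Let $X$ be a compact smoothly stratified space, see \cite[Section 2]{ALMP12} or \cite[Section 1.1]{AGR}. Strata of codimension one are allowed. The regular part $X^\circ$ is the interior of a compact manifold with corners $\mathcal M$. We fix compatible collars, and write $\rho$ for the product of the boundary defining functions. A point of a $q$-dimensional singular stratum $Y$ has a neighborhood that lifts to the product of
\begin{equation*}
\Omega=[0,\eps]_x\times U_y,\qquad U\subset\R^q\text{ a closed box},
\end{equation*}
with the resolution of the link $Z$, which has smaller depth than $X$. We call this a \emph{singular patch} and denote it $\Omega\times Z$. An \emph{interior patch} is a closed coordinate box in $X^\circ$.

Operators act between Hermitian bundles over $\mathcal M$, which we omit from the notation. The $L^2$ spaces refer to a smooth positive density on $\mathcal M$; other power weights reduce to this one by conjugation. In a singular patch we identify $L^2$ isometrically with $L^2(\Omega;L^2(Z))$.

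For the induction on depth we need auxiliary variables. A \emph{base} is a compact box $\B\subset\R^p$, possibly a point, with smooth vector fields $V_1,\dots,V_p$ and a density $ds$ on the interior $\B^\circ$. The $V_j$ form a frame over $\B^\circ$, their brackets are smooth combinations of the $V_j$, and their divergences are smooth on $\B$. Put $D_j=-iV_j$. A differential operator on $\B$ is a finite sum $T=\sum T_\alpha(s)D^\alpha$ with smooth, possibly operator valued, coefficients. Its symbol is $T(s,\mu)=\sum T_\alpha(s)\mu^\alpha$. A singular patch gives the new base
\begin{equation*}
\B'=\B\times\Omega,\qquad D'=(x\sD,xD_x),\quad \sD=(D,D_y),\qquad ds'=x^{-m}\,ds\,dx\,dy .
\end{equation*}
In monomials, $xD_x$ is written on the right.

Let $A=\sum_{|\alpha|\le m}A_\alpha(s)D^\alpha$, where the $A_\alpha$ are smooth families of differential operators of order $m-|\alpha|$ on $X^\circ$. Recursively, $A$ is a \emph{wedge operator} on $\B\times X$ if in each singular patch $P=x^mA$ is a wedge operator on $\B'\times Z$. It is \emph{$w$-elliptic} if each such $P$ is, and if its principal symbol in $(\mu,\xi)\in\R^p\times T^*X^\circ$ is invertible off zero for all $s\in\B$. When $\B$ is a point these are the elliptic elements of $\rho^{-m}\mathrm{Diff}^m_e(\mathcal M)$. From now on $A$ is $w$-elliptic.

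Let $A^\star$ be the formal adjoint. The choice of $ds'$ gives $P^\star=x^mA^\star$. Every construction for $A$ has a counterpart for $A^\star$, marked with a star. We write
\begin{equation*}
[u,v]=(Au,v)-(u,A^\star v),\qquad \cA=\begin{bmatrix}0&A^\star\\A&0\end{bmatrix}.
\end{equation*}

A \emph{scale} is a separable Hilbert space $H$ with Hilbert seminorms $|\cdot|_j$, $j\ge0$, such that $|\cdot|_0$ is the norm, $|\cdot|_j=0$ for large $j$, and every sequence bounded for $|\cdot|_j$ has a subsequence that is Cauchy for $|\cdot|_{j+1}$. In particular $|\cdot|_{j+1}\le C|\cdot|_j$. The simplest example is $H^m_0$ of a box, with $|\cdot|_j$ the $H^{m-j}$ norm for $j\le m$. Set
\begin{equation*}
\|h\|_\mu^2=\sum_j\langle\mu\rangle^{2j}|h|_j^2 .
\end{equation*}
We say that $T=\sum T_\alpha D^\alpha$ has \emph{order $-k$} if each $T_\alpha$ is a smooth function of $s$ with values in the operators $H\to L^2(X)$ that are bounded for $|\cdot|_{k+|\alpha|}$. Then $\|T(s,\mu)h\|\le C\langle\mu\rangle^{-k}\|h\|_\mu$, and each $\mu$-derivative gains a factor $\langle\mu\rangle^{-1}$.

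\begin{lemma}\label{scale}
Let $H$ be a scale. The completion $H_\Omega$ of $C_c^\infty(\Omega^\circ;H)$, with
\begin{equation*}
|h|_j^2=\sum_\alpha\int_\Omega x^{2(j-m)}\,|(xD_y,xD_x)^\alpha h|^2_{j+|\alpha|}\,dx\,dy ,
\end{equation*}
is a scale. If $T$ has order $-k$ over $\B'$, then $x^{k-m}T$, acting on $H_\Omega$, has order $-k$ over $\B$.
\end{lemma}

\begin{proof}
Take a sequence bounded for $|\cdot|_j$. On $x\ge t>0$, each $(xD_y,xD_x)^\alpha h$ is bounded in $L^2$ with values in $|\cdot|_{j+|\alpha|}$, and its gradient is bounded with values in $|\cdot|_{j+|\alpha|+1}$. The Aubin--Lions lemma gives precompactness there with values in the latter seminorm. The region $x\le t$ contributes $O(t)$ to $|h|_{j+1}$. For the last assertion, note that the coefficient of $D^\beta$ in $T$ carries the factor $x^{|\beta|}$.
\end{proof}

The following structure is what the induction passes from $Z$ to $X$.

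\begin{definition}\label{param}
An \emph{elliptic parametrization} of $A$ consists of scales $H,H^\star$ and operators $J,J^\star$ of order $-m$ on them, such that $L=AJ$ and $L^\star=A^\star J^\star$ have order $0$ and the following conditions hold. Put $\cH=H\oplus H^\star$, $\cJ=J\oplus J^\star$ and $\cL=\cA\cJ$.
\begin{itemize}
\item[(P1)] There is a continuous linear map $I:C_c^\infty(X^\circ)\to\cH$ with $\cJ I=1$.
\item[(P2)] $[Jh,J^\star h^\star]=0$ for $h\in C_c^\infty(\B^\circ;H)$ and $h^\star\in C_c^\infty(\B^\circ;H^\star)$.
\item[(P3)] For large real $\nu=(\mu,\lambda)\in\R^{p+1}$, the operator
\begin{equation*}
\bL(s,\nu)=\cL(s,\mu)+i\lambda^m\cJ(s,\mu):\cH\to L^2(X)
\end{equation*}
has a right inverse that is bounded from $L^2$ to $\|\cdot\|_\nu$, uniformly in $s$ and $\nu$.
\end{itemize}
\end{definition}

Conjugation by $\mathrm{diag}(1,-1)$ gives (P3) also with $-i\lambda^m$. By a Neumann series, (P3) persists when $\mu$ is shifted by a bounded complex vector. Right inverses of minimal norm depend continuously on the parameters, and we use these when continuity is needed.

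\section{Trace bundles}\label{sec-bundle}

Through Section~\ref{sec-normal} we fix a singular patch and an elliptic parametrization $H,J,L,\dots$ of $P=x^mA$ on $\B'\times Z$. We may shrink $\B\times U$ around any given point.

Let $\kappa_ru(x)=r^{-1/2}u(x/r)$, a unitary operator. An \emph{$r$-family} is a sum $\sum_{|\alpha|\le N}a_{\alpha,r}(s,y)(r\sD)^\alpha$, $0<r\le\eps$, whose coefficients are bounded in $C^\infty$ and converge in $C^\infty$ as $r\to0$. Its \emph{limit symbol}, marked by the subscript $\wedge$, is $\sum a_{\alpha,0}(s,y)\theta^\alpha$, $\theta\in\R^{p+q}$. Commuting $r\sD$ with a coefficient or with another $r\sD$ produces a factor $r$. Hence limit symbols respect products and formal adjoints.

An operator $T$ on $\B'$ gives, on bounded $x$-intervals, the $r$-family
\begin{equation*}
T_r=\kappa_r^{-1}T\kappa_r=T(s,rx,y;x\,r\sD,xD_x),\qquad T_\wedge(\theta)=T(s,0,y;x\theta,xD_x).
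\end{equation*}
The indicial operator is $\ind T=T_\wedge(0)$, and $\widehat T(\sigma)$ denotes its Mellin symbol, obtained by replacing $xD_x$ with $\sigma$.

The \emph{weight} of $\sigma\in\C$ is $\frac12-\Im\sigma$. The Mellin transform identifies $x^cL^2(\R_+,dx)$ with $L^2$ of the line of weight $c$. The point $\sigma^\star=\bar\sigma+i(1-m)$ has weight $m-c$ if $\sigma$ has weight $c$. Taking limit symbols in (P2) gives Green's identity for $P_\wedge(\theta)$, and in particular
\begin{equation}\label{greenhat}
(\widehat L(\sigma)h,\widehat J^\star(\sigma^\star)h^\star)=(\widehat J(\sigma)h,\widehat L^\star(\sigma^\star)h^\star).
\end{equation}
We give $\widehat P(\sigma)$ the domain $\widehat J(\sigma)H$, and work in the strip of weights $[-2,m+2]$.

\begin{lemma}\label{pencil}
\textup{(a)} The adjoint of $\widehat P(\sigma)$ is $\widehat P^\star(\sigma^\star)$, and conversely.

\textup{(b)} $\widehat P(\sigma)^{-1}$ is meromorphic in the strip, with finitely many poles, each of finite rank.

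\textup{(c)} There are bounded holomorphic families $E',E'':L^2(Z)\to H$ such that $E=E'+E''\widehat P^{-1}$ satisfies $\widehat LE=1$ and $\widehat JE=\widehat P^{-1}$. On a line free of poles of $\widehat P^{-1}$ and $(\widehat P^{\star})^{-1}$, the family $E$ and its derivatives in $(s,y)$ are uniformly bounded from $L^2$ to $\|\cdot\|_{\Re\sigma}$.
\end{lemma}

\begin{proof}
Fix a large $\lambda$ and put $\bL(\sigma)=\widehat\cL(\sigma)+i\lambda^m\widehat\cJ(\sigma)$. For real $\tau$ let $G_0(\tau)$ be the right inverse from (P3) at a fixed point $(s_0,y_0)$. Define
\begin{equation*}
G_1(\sigma)=\pi^{-1/2}\int_\R e^{-(\sigma-\tau)^2}G_0(\tau)\,d\tau .
\end{equation*}
This is holomorphic, and bounded from $L^2$ to $\|\cdot\|_{(\Re\sigma,\lambda)}$ on the strip. Since
\begin{equation*}
\|(\bL(\sigma)-\bL(\tau))G_0(\tau)\|\le C\lambda^{-1}\langle\sigma-\tau\rangle^N ,
\end{equation*}
we have $\bL G_1=1+O(\lambda^{-1})$. So for $(s,y)$ near $(s_0,y_0)$, $G=G_1(\bL G_1)^{-1}$ is a holomorphic right inverse of $\bL$. It obeys the same bound as $G_1$, and so do its derivatives in $(s,y)$.

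Thus both operators $\widehat\cP(\sigma)\pm i\lambda^m$ are surjective, where $\cP$ is the double of $P$. Let $(u,f)$ lie in the graph of $\widehat\cP(\sigma^\star)^*$. By \eqref{greenhat} we may subtract an element of the graph of $\widehat\cP(\sigma)$ to arrange $f+i\lambda^mu=0$. Then $u$ is orthogonal to the range of $\widehat\cP(\sigma^\star)-i\lambda^m$, so $u=0$. This proves (a), and shows that $R=\widehat\cJ G$ is the inverse of $\widehat\cP+i\lambda^m$.

The family $R$ is holomorphic and compact, and tends to zero as $|\Re\sigma|\to\infty$. Put $M=1-i\lambda^mR$. Then $\widehat\cP^{-1}=RM^{-1}$ and $M^{-1}=1+i\lambda^m\widehat\cP^{-1}$, so the analytic Fredholm theorem gives (b). Finally $G(1+i\lambda^m\widehat\cP^{-1})$ is a right inverse of $\widehat\cL$, and $E$ is its block that inverts $\widehat L$.
\end{proof}

The poles of $\widehat P^{-1}$ are the \emph{indicial roots}. Those of $P^\star$ are their reflections $\sigma^\star$. Our standing assumption, which is that of \cite{KM16}, is
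\begin{equation}\label{noncrit}
\text{no indicial root has weight $0$ or $m$.}
\end{equation}
Call $c$ \emph{regular} if it is not the weight of a root of $P$ or $P^\star$. After shrinking $\B\times U$, choose regular weights
\begin{equation*}
0<c_0<c_1<\dots<c_K<m,\qquad c_i-c_{i-1}\le\tfrac14,
\end{equation*}
such that all of $[0,c_0]\cup[c_K,m]$ is regular.

A function $k$ of $x$ with values in $H$ or $L^2(Z)$ \emph{has weight $c$} if $(xD_x)^jk\in x^cL^2(\R_+)$ for all $j$. Dependence on $(s,y)$ is understood to be smooth with values in this space. For regular $c$, let $E_c$ be the Mellin multiplier $E(\sigma)$ on the line of weight $c$. It preserves weight $c$, and $\ind LE_c=1$.

For $f\in C_c^\infty(\R_+;L^2(Z))$ put
\begin{equation*}
h_f=(E_{c_{i-1}}-E_{c_i})f,\qquad \tau_f=\ind Jh_f .
\end{equation*}
Then $\ind Lh_f=0$. By the residue theorem, $\tau_f$ is a finite sum of terms $u_{\sigma l}x^{i\sigma}\log^lx$ over the roots of weight between $c_{i-1}$ and $c_i$. By Lemma~\ref{pencil}(c), $h_f=E''(xD_x)\tau_f$ is determined by $\tau_f$. Let $\trb^i$ be the space of all $\tau_f$, and let $\trb^{\star i}$ be the analogous space for $P^\star$ and the weights between $m-c_i$ and $m-c_{i-1}$. The \emph{trace bundles} are $\trb=\bigoplus\trb^i$ and $\trb^\star=\bigoplus\trb^{\star i}$. From now on $\omega$ is a cut-off function, equal to $1$ near $0$ and supported in $x<1$, and $\omega_t(x)=\omega(x/t)$.

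\begin{proposition}\label{bundle}
The spaces $\trb^i$ and $\trb^{\star i}$ form smooth vector bundles of equal rank over $\B\times U$. The expression
\begin{equation}\label{pairing}
\int_0^\infty x^{-m}\big([\ind L,\omega_t]h_f,\tau^\star\big)\,dx
\end{equation}
is independent of $t$ and defines a nondegenerate pairing of $\tau_f\in\trb^i$ with $\tau^\star\in\trb^{\star i}$.
\end{proposition}

\begin{proof}
We use the Gohberg--Sigal theorem \cite{GS}, see also \cite{KM13}. For a holomorphic family $M=1+{}$compact that is invertible on the boundary of a rectangle, the space of singular parts in the rectangle of $M^{-1}g$, $g$ holomorphic, has a dimension that is stable under small perturbations of $M$. For our $M$ this is the sum of $\dim\trb^i$ and the corresponding dimension for $P^\star$ in the same strip. Neither summand can drop near a point, because $\tau_f$ is smooth in $(s,y)$. So both are locally constant, and the $\tau_f$ give smooth frames. The same holds for $\trb^{\star i}$.

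Next, $[\ind L,\omega_t]h_f=\ind L\omega_th_f$ and
\begin{equation*}
\omega_th_f=E_{c_{i-1}}f-(1-\omega_t)E_{c_{i-1}}f-\omega_tE_{c_i}f .
\end{equation*}
The solution $\tau^\star$ has weight $m-c_i$ near $0$ and weight $m-c_{i-1}$ near $\infty$. Green's identity therefore shows that the last two terms contribute nothing to \eqref{pairing}. So \eqref{pairing} equals $\int x^{-m}(f,\tau^\star)\,dx$, which vanishes for all $f$ only if $\tau^\star=0$. Hence $\dim\trb^{\star i}\le\dim\trb^i$, and symmetry completes the proof.
\end{proof}

Fix frames $\tau_a=\ind Jh_a$ and $\tau_a^\star$, $a=1,\dots,n$, adapted to the blocks $\trb^i$ and $\trb^{\star i}$.

\section{Extension operators and the trace map}\label{sec-trace}

Let $\Dom^Y$ be the space of $u\in L^2$ on the patch such that $Au\in L^2$ and $[u,J^\star h^\star]=0$ for all $h^\star\in C_c^\infty(\B'^\circ;H^\star)$. These sections satisfy the conditions on the link, but no condition at $Y$.

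Let $k$ be $H$-valued, of weight $0$, supported in $x<\eps$ and over a compact subset of $(\B\times U)^\circ$, with $x^{-m}Lk\in L^2$. Then $Jk\in\Dom^Y$ by (P2). For $v\in\Dom^{\star Y}$ we have $[Jk,v]=[J\omega_tk,v]$. Since $J\omega_tk$ and $\omega_tx^{-m}Lk$ tend to $0$ in $L^2$,
\begin{equation}\label{flux}
[Jk,v]=\lim_{t\to0}\big(x^{-m}[L,\omega_t]k,v\big).
\end{equation}
The commutator is supported in $x<t$ and has bounded coefficients. Consequently
\begin{equation}\label{noflux}
\text{the limit in \eqref{flux} is zero if $k$ has weight $c$ and $v\in x^{m-c}L^2$.}
\end{equation}

\begin{proposition}\label{extension}
There are $\delta>0$ and differential operators $\Phi_r:C_c^\infty((\B\times U)^\circ;\C^n)\to\Dom^Y$, and likewise $\Phi_r^\star$, with the following properties.

\textup{(a)} $\phi_r=r^{-m}\kappa_r^{-1}\Phi_r$ and $\kappa_r^{-1}A\Phi_r$ are $r$-families with coefficients in $x^\delta L^2((0,1)\times Z)$.

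\textup{(b)} $[\Phi_rw,\Phi_r^\star w^\star]=r^m(\beta_rw,w^\star)$, where $\beta_r$ is invertible and both $\beta_r$ and $\beta_r^{-1}$ are $r$-families.
\end{proposition}

\begin{proof}
Write $L_r=\ind L+xL_r'$. Then $L'_r$ is an $r$-family with coefficients smooth up to $x=0$. Let the index $a$ belong to the block $i$. Put $d_0=c_{i-1}$, and choose regular weights with $d_l+\frac12\le d_{l+1}\le d_l+1$, stopping at the first one that is at least $m$. Define
\begin{equation*}
k^0=\omega h_aw_a,\qquad k^{l+1}=-\omega E_{d_{l+1}}xL_r'k^l .
\end{equation*}
Then $k^l$ is an $r$-family of weight $d_l$, applied to $w_a$. Both $\ind Lk^0$ and $\ind Lk^{l+1}+xL_r'k^l$ vanish near $x=0$. Let $k_rw$ be the sum of all the $k^l$, over all $a$. It has weight $c_0$, and $L_rk_rw$ has weight $m+1$. Hence $\Phi_r=r^m\kappa_rJ_rk_r$ satisfies (a) and maps into $\Dom^Y$.

By (a), $\beta_r$ is an $r$-family. The block $i$ of $\Phi_r$ has weight $c_{i-1}$ and the block $j$ of $\Phi_r^\star$ has weight $m-c_j$. By \eqref{noflux} their pairing vanishes if $j<i$. If $j=i$, the two weights add up to at least $m-\frac14$, while every correction to the leading terms gains at least $\frac12$. So \eqref{flux} reduces to \eqref{pairing}. Thus $\beta_r$ is block triangular, and its diagonal blocks are invertible matrix functions independent of $r$. This proves (b).
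\end{proof}

\begin{definition}
The \emph{trace} at scale $r$ of $u\in\Dom^Y$ is the distributional section $\gamma_ru$ of $\trb\cong\C^n$ determined by
\begin{equation*}
r^m(\beta_r\gamma_ru,w^\star)=[u,\Phi_r^\star w^\star]\quad\text{for all }w^\star .
\end{equation*}
\end{definition}

Thus $\gamma_r\Phi_r=1$. The scale is only a normalization.

\begin{proposition}\label{change}
For any $r,r'$ there is an invertible differential operator $T$ with $\gamma_{r'}=T\gamma_r$ on $\Dom^Y$.
\end{proposition}

\begin{proof}
The operator $\gamma_r\Phi_{r'}$ is differential. The section $u=\Phi_{r'}w-\Phi_r\gamma_r\Phi_{r'}w$ has the form $Jk$ and satisfies $\gamma_ru=0$. We claim that $k$ has weight $m$.

First, $k$ is a finite sum of dilates of terms $\omega E_dg$, with $g$ of weight $d\le m+1$. The Mellin multiplier $E'\widehat L+E''\widehat J$ is holomorphic in the strip and acts as the identity on $E_dg$. Moreover $(1-\omega)E_dg$ has weight $m+1$. It follows that $k-E_c\,\ind Lk$ has weight $m+1$ whenever $k$ has the regular weight $c$.

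Suppose $k$ has weight $c_{i-1}$, as it does for $i=1$. Since $Lk$ has weight $m$, $\ind Lk$ has weight $c_i$. Shifting the contour from $c_{i-1}$ to $c_i$ shows that, near $x=0$, $k$ is a sum $\sum h_aw'_a$ over the block $i$ plus a term of weight $c_i$. Pair $u$ with the block $i$ of $\Phi_r^\star$. By \eqref{flux}, \eqref{noflux} and Proposition~\ref{bundle}, the equation $\gamma_ru=0$ gives $w'=0$. So $k$ has weight $c_i$. By induction it has weight $c_K$, and one more shift, which crosses no root, gives weight $m$.

Now \eqref{noflux} gives $[u,v]=0$ for all $v\in\Dom^{\star Y}$. In other words, $\gamma^\star_{r'}v$ is a differential operator applied to $\gamma^\star_rv$. The same holds with $A$ and $A^\star$ interchanged, and with $r$ and $r'$ interchanged. The resulting operators are mutually inverse because $\gamma_r\Phi_r=1$.
\end{proof}

\section{The normal family}\label{sec-normal}

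The normal family is $A_\wedge(\theta)=x^{-m}P_\wedge(\theta)$, acting in $L^2(\R_+\times Z)$. Let $\K$ be the completion of $C_c^\infty(\R_+;H)$ in the norm
\begin{equation*}
\|h\|_\K^2=\sum_{i,j}\int_0^\infty x^{2(j-m)}|(xD_x)^ih|^2_{i+j}\,dx .
\end{equation*}
Both $J_\wedge(\theta)$ and $x^{-m}L_\wedge(\theta)$ are bounded from $\K$ to $L^2$. Define $\Dom_{\wedge,\min}(\theta)=J_\wedge(\theta)\K$, which contains the test sections by (P1). Let $\Dom_{\wedge,\max}(\theta)$ be the domain of the adjoint of $A^\star_\wedge(\theta)$ on $\Dom^\star_{\wedge,\min}(\theta)$. It contains $\Dom_{\wedge,\min}(\theta)$ by Green's identity. Both domains incorporate the conditions on the link. For $\vartheta=(\theta,\lambda)$ put
\begin{equation*}
N(\vartheta)=x^{-m}\bL(s,0,y;x\vartheta,xD_x)=(\cA_\wedge(\theta)+i\lambda^m)\cJ_\wedge(\theta):\K\oplus\K^\star\to L^2 .
\end{equation*}

\begin{lemma}\label{cone}
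For $\vartheta\ne0$ the range of $N(\vartheta)$ is closed and has finite codimension. Every $v$ orthogonal to it satisfies $x^mv\in L^2$.
\end{lemma}

\begin{proof}
Let $\ell>0$ be small and $x_j=e^{j\ell}$. Choose a partition of unity $\chi_j$ subordinate to the intervals $|\log x-j\ell|<\ell$, and functions $\psi_j$ equal to $1$ there and supported in intervals twice as long, by translating and rescaling fixed functions of $\log x$. For $j\ge j_0$, (P3) gives a right inverse $M_j$ of $\bL(s,0,y;x_j\vartheta,xD_x)$, a Mellin multiplier on the line of weight $m$. Put
\begin{equation*}
E_\infty=\sum_{j\ge j_0}\psi_jM_jx^m\chi_j .
\end{equation*}
Replacing $x\vartheta$ by $x_j\vartheta$ on the support of $\psi_j$ costs $O(\ell)$. Each derivative falling on $\psi_j$ costs $\ell^{-1}$ and gains $x_j^{-1}$. The supports have bounded overlap. So for $\ell$ small and then $j_0$ large, $E_\infty$ is bounded and
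\begin{equation}\label{far}
\Big\|NE_\infty-\sum_{j\ge j_0}\chi_j\Big\|\le\tfrac12 .
\end{equation}
Let $\chi=1-\sum_{j\ge j_0}\chi_j$, and let $\psi=1$ on its support, with bounded support. By \eqref{noncrit}, $\ind\cL$ has a right inverse $\mathcal E_m$ on weight $m$. The error $N\psi\mathcal E_mx^m\chi-\chi$ consists of commutator terms and terms containing $x\vartheta$. These are controlled by the seminorm $|\cdot|_1$ of Lemma~\ref{scale} on a bounded interval, so the error is compact. Adding the two pieces gives a right inverse of $N$ up to a Fredholm factor, and proves the first assertion.

By \eqref{far}, $\|v'\|\le C\|N^*v'\|$ if $v'$ is supported where $\chi=0$. Apply this to $v'=gv$, where $N^*v=0$ and
\begin{equation*}
g=(1-\omega_{x_0})\,x^m(1+tx)^{-m},\qquad t>0 .
\end{equation*}
Each derivative falling on $g$ gains $x^{-1}$, so $\|N^*gv\|\le C\|x^{-1}gv\|+C_{x_0}\|v\|$, uniformly in $t$. For $x_0$ large the first term on the right is absorbed. Now let $t\to0$.
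\end{proof}

\begin{theorem}\label{quotient}
For every $\theta$, the operator $A_\wedge(\theta)$ is closed on $\Dom_{\wedge,\min}(\theta)$, and
\begin{equation*}
\Dom_{\wedge,\max}(\theta)=\Dom_{\wedge,\min}(\theta)\oplus\phi_\wedge(\theta)\C^n .
\end{equation*}
On the second summand and its starred counterpart, the Green form is given by $\beta_\wedge(\theta)$.
\end{theorem}

\begin{proof}
The double $\cA_\wedge(\theta)$ is symmetric on its minimal domain. By Lemma~\ref{cone} with $\lambda=1$, it is closed and has finite deficiency indices. Let $\mathscr E(\theta)$ be the sum of its two deficiency spaces. This is a complement of the minimal domain in the maximal one, and the Green form is nondegenerate on it.

Take limit symbols in Proposition~\ref{extension}. We find that $\phi_\wedge(\theta)$ and $\phi_\wedge^\star(\theta)$ map into the maximal domains, with pairing $\beta_\wedge(\theta)$, which is invertible. So they are injective modulo the minimal domains. It remains to show that $\dim\mathscr E(\theta)\le2n$. This dimension is twice the codimension of $\ran N(\theta,1)$, so it is upper semicontinuous in $\theta$. By dilation it is constant on open rays. It therefore suffices to treat $\theta=0$.

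Let $v\in\mathscr E(0)$ and $F=x^m\cA_\wedge(0)v$. By Lemma~\ref{cone}, $F\in L^2\cap x^mL^2$. Take Mellin transforms on the line of weight $0$. Lemma~\ref{pencil}(a) gives $\hat v=\widehat\cP^{-1}\hat F$ there. Shifting to weight $m$, we obtain $v=v_m+\tau$ with $v_m\in x^mL^2$ and $\tau\in\trb\oplus\trb^\star$.

Suppose $\tau=0$. For $v'\in\mathscr E(0)$, compute the Green form of $v$ and $v'$ by Plancherel's theorem, with $v$ on the line of weight $m$ and $v'$ on the line of weight $0$. The integrand vanishes by \eqref{greenhat}. Hence $v=0$. So $v\mapsto\tau$ is injective, and $\dim\mathscr E(0)\le2n$.
\end{proof}

We write $\gamma_\wedge u\in\C^n$ for the second component of $u\in\Dom_{\wedge,\max}(\theta)$. The traces of the null solutions of $A_\wedge(\theta)$ in this domain form a subspace $\mathscr K_\theta\subset\C^n$.

\section{Boundary value problems}\label{sec-bvp}

A \emph{boundary operator} in a singular patch is an $r$-family of projections $\Pi_r=\Pi_r^2$ on $\C^n$-valued functions, such that the conditions
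\begin{equation}\label{bc}
\Pi_r\gamma_ru=0,\qquad u\in\Dom^Y,
\end{equation}
are equivalent for all $r$. By Proposition~\ref{change}, this amounts to one differential condition on one trace, required to have a limit $\Pi_\wedge$ under rescaling. That requirement takes the place of the twisted homogeneous principal symbol in \cite{KM16}. An $r$-family $B_r$ with a right inverse $C_r$ of the same kind gives the projections $\Pi_r=C_rB_r$.

With $\dagger$ denoting the formal adjoint over $\B\times U$, put
\begin{equation*}
\Pi_r^\star=1-(\beta_r\Pi_r\beta_r^{-1})^\dagger,\qquad \Psi_r=\Phi_r(1-\Pi_r),\qquad \Psi_r^\star=\Phi_r^\star(1-\Pi_r^\star).
\end{equation*}
Then $[u,\Psi_r^\star w]=r^m(\beta_r\Pi_r\gamma_ru,w)$. So \eqref{bc} says exactly that $u$ is Green-orthogonal to all $\Psi_r^\star w$. The \emph{adjoint condition} $\Pi^\star_r\gamma_r^\star v=0$ says the same of $v$ and all $\Psi_rw$.

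The \emph{Shapiro--Lopatinskii condition} is that, for all $(s,y)$ and all $\theta\ne0$,
\begin{equation}\label{SL}
A_\wedge(\theta):\{u\in\Dom_{\wedge,\max}(\theta):\Pi_\wedge(\theta)\gamma_\wedge u=0\}\to L^2\quad\text{is bijective.}
\end{equation}
By Theorem~\ref{quotient}, this holds if and only if $A_\wedge(\theta)$ is injective on $\Dom_{\wedge,\min}$, is surjective on $\Dom_{\wedge,\max}$, and
\begin{equation*}
\Pi_\wedge(\theta):\mathscr K_\theta\to\ran\Pi_\wedge(\theta)\quad\text{is an isomorphism.}
\end{equation*}

The \emph{conditions of the patch} are $u\in\Dom^Y$ together with \eqref{bc}. The \emph{sections generated by the patch} are the $Jh$, $h\in C_c^\infty(\B'^\circ;H)$, and the $\Psi_rw$, extended by zero. They satisfy the conditions of the patch. An interior patch imposes no condition and generates the test sections supported in it.

The next definition and theorem are to be read together, by induction on the depth.

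\begin{definition}\label{bvp}
A \emph{boundary value problem} for $A$ on $\B\times X$ consists of finitely many patches whose interiors cover $X$ and, in each singular patch,
\begin{itemize}
\item[(i)] an elliptic boundary value problem for $P$ on $\B'\times Z$, with the parametrization given by Theorem~\ref{induction}, such that \eqref{noncrit} holds and $\B\times U$ is small enough for Sections~\ref{sec-bundle} and~\ref{sec-trace};
\item[(ii)] a boundary operator.
\end{itemize}
The patches must be \emph{compatible}: the sections generated by each patch satisfy the conditions of all patches. The problem is \emph{elliptic} if \eqref{SL} holds in every singular patch.
\end{definition}

Compatibility is automatic when the conditions of different patches agree on overlaps.

We now assemble the generated sections. In a singular patch let $r_k=2^{-k}\eps$, $k\ge0$. Choose an integer $N_0$ exceeding by at least $m$ the degrees of all the $r$-families involved. Let $G$ be the completion of the finite sequences $w=(w_k)$, $w_k\in C_c^\infty(U^\circ;\C^n)$, with
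\begin{equation*}
|w|_j^2=\sum_kr_k^{2j}\,\|\langle r_kD_y\rangle^{N_0-j}w_k\|^2\quad(j\le N_0),\qquad |w|_j=0\quad(j>N_0).
\end{equation*}
This is a scale, by Rellich's theorem and because $r_k\to0$. The patch contributes the scale $H_\Omega\oplus G$ and the operator
\begin{equation*}
(h,w)\mapsto Jh+\sum_k\Psi_{r_k}w_k .
\end{equation*}
An interior patch contributes $H_0^m$ and the inclusion map. Let $H_X$ be the direct sum of these scales, $J_X$ the sum of these operators, and $L_X=AJ_X$.

\begin{theorem}\label{induction}
If the problem is elliptic, then $J_X$ and $J_X^\star$ form an elliptic parametrization of $A$.
\end{theorem}

\begin{proof}
If $g_k$ is supported in $x\le r_k$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{hardy}
\Big\|\sum_kg_k\Big\|^2\le C_\delta\sum_k\|(x/r_k)^{-\delta}g_k\|^2 .
\end{equation}
This, Proposition~\ref{extension}(a) and Lemma~\ref{scale} show that $J_X$ has order $-m$ and $L_X$ has order $0$. Condition (P1) follows from (P1) for the links and a partition of unity on $X$. Condition (P2) follows from compatibility and density.

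For (P3) we may fix $s$, because $\bL_X$ is continuous in $s$, uniformly in $\nu$, in the relevant norms. We claim that each point of $X$ has a neighborhood $O$ and, for large $|\nu|$, an operator $E_O:L^2(O)\to\cH_X$ with
\begin{equation}\label{local}
\|E_Og\|_\nu\le C\|g\|,\qquad \|\bL_XE_Og-g\|\le C|\nu|^{-1}\|g\| .
\end{equation}
Granting this, take a finite measurable partition of $X$ subordinate to such neighborhoods. Adding the operators $E_O$ gives a right inverse up to $O(|\nu|^{-1})$, and a Neumann series gives (P3).

Consider first a point $(0,y_0)$ of a singular patch. By Theorem~\ref{quotient}, the realization \eqref{SL} and the one defined by $\Pi^\star_\wedge$ are adjoint to each other, for every $\theta$. So their double is selfadjoint. After adding $i\lambda^m$ it is invertible for all $\vartheta=(\theta,\lambda)\ne0$: by selfadjointness if $\lambda\ne0$, and by \eqref{SL} if $\lambda=0$. Write $\psi_\wedge=\phi_\wedge(1-\Pi_\wedge)\oplus\phi^\star_\wedge(1-\Pi^\star_\wedge)$. We conclude that
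\begin{equation}\label{model}
(h,w)\mapsto N(\vartheta)h+(\cA_\wedge(\theta)+i\lambda^m)\psi_\wedge(\theta)w
\end{equation}
maps $\K\oplus\K^\star\oplus\C^{2n}$ onto $L^2$. It has continuous, uniformly bounded right inverses for $1\le|\vartheta|\le2$.

Let $\bL^0$ be the operator over $\R_+\times\R^q$ obtained from this patch's part of $\bL_X$ by freezing all coefficients at $(0,y_0)$ and replacing all $r$-families by their limits. Take the Fourier transform in $y$. At the frequency $\vartheta=(\mu,\eta,\lambda)$, choose the $k$ with $1\le r_k|\vartheta|<2$. Solve \eqref{model} at $r_k\vartheta$ with right-hand side $\kappa_{r_k}^{-1}\hat g(\eta)$. From the solution $(h,w)$ take $r_k^m\kappa_{r_k}h$ as the link component and $w$ as the $k$-th component in $G$. By Plancherel's theorem, this defines a right inverse of $\bL^0$ that is bounded from $L^2$ to $\|\cdot\|_\nu$, uniformly in $\nu$. It uses only scales $r_k\le2/|\nu|$, and we restrict to these.

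Let $Q\subset\Omega$ be a small neighborhood of $(0,y_0)$. By continuity of the coefficients, convergence of the $r$-families and \eqref{hardy}, the operator $1_Q(\bL_X-\bL^0)$ has arbitrarily small norm when $Q$ is small and $|\nu|$ is large. Hence $\tilde\bL=\bL^0+1_Q(\bL_X-\bL^0)$ also has a uniformly bounded right inverse $\tilde E$.

Choose a cut-off function $\chi=\chi_1(x)\chi_2(y)$ supported in $Q$ and equal to $1$ on a neighborhood $O$ of the point. Let it act on $h$ by multiplication by $\chi$, and on $w_k$ by multiplication by $\chi_2$. For large $|\nu|$, $\chi_1=1$ on all the intervals $[0,r_k]$ in use. For $g\in L^2(O)$ we have
\begin{equation*}
\bL_X\chi\tilde Eg=g+[\tilde\bL,\chi]\tilde Eg .
\end{equation*}
A derivative falling on $\chi$ produces a factor $x$ or $r_k$ and leaves one derivative fewer on the argument. This raises the index of the controlling seminorm by one, so the commutator is $O(|\nu|^{-1})$. Thus $E_O=\chi\tilde E$ satisfies \eqref{local}.

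At a point of a singular patch with $x=x_0>0$, freeze the coefficients at $(x_0,y_0)$ and take the Fourier transform in $(x,y)$. The frozen symbol is $x_0^{-m}\bL$, evaluated at $x_0$ times the frequency. It has a right inverse by (P3) for the link. Reordering the factors $xD_x$ costs $O(|\nu|^{-1})$, and the rest of the argument is unchanged. In an interior patch the same argument applies to the principal symbol of $\cA+i\lambda^m$, which is invertible by $w$-ellipticity.
\end{proof}

Now let $\B$ be a point. Let $\Dom_\Pi$ be the space of all $u\in L^2(X)$ with $Au\in L^2(X)$ that satisfy the conditions of every patch. Define $\Dom_{\Pi^\star}$ in the same way from $A^\star$ and the adjoint conditions.

\begin{theorem}\label{main}
Let $A$ be a $w$-elliptic wedge operator of order $m\ge1$ on a compact stratified space of arbitrary depth, equipped with a boundary value problem. If the problem is elliptic, then the following hold.

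\textup{(a)} $A:\Dom_\Pi\to L^2(X)$ is closed and Fredholm, and $\Dom_\Pi$ embeds compactly in $L^2(X)$.

\textup{(b)} $\Dom_\Pi=J_XH_X$, and the Hilbert space adjoint is $A^\star$ on $\Dom_{\Pi^\star}=J_X^\star H_X^\star$.

\textup{(c)} In a singular patch, each point $(0,y_0)$ with $y_0\in U^\circ$ has a neighborhood $O$ such that
\begin{equation}\label{tangential}
\sum_{|\alpha|\le m}\|D_y^\alpha u\|_{L^2(O)}\le C(\|Au\|+\|u\|),\qquad u\in\Dom_\Pi ,
\end{equation}
and likewise for $A^\star$ on $\Dom_{\Pi^\star}$.

Conversely, for any boundary value problem, the two estimates in \textup{(c)} imply \eqref{SL} at $y_0$.
\end{theorem}

\begin{proof}
By (P2), $\cA$ is symmetric on $\cJ_X\cH_X$. By (P3), both operators $\cA\pm i\lambda^m$ map this space onto $L^2$ for large $\lambda$. So $\cA$ is selfadjoint on it. The resolvent is $\cJ_X$ composed with a bounded operator, and $\cJ_X$ is compact since it is controlled by $|\cdot|_m$. By their definitions, $\Dom_\Pi$ and $\Dom_{\Pi^\star}$ are the domains of the adjoints of $A^\star$ on $J_X^\star H_X^\star$ and of $A$ on $J_XH_X$. This proves (a) and (b).

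For (c), fix a large $\lambda$. By \eqref{local}, every $v$ supported near $(0,y_0)$ satisfies
\begin{equation}\label{dual}
\|v\|\le C\sup|(v,\bL_Xh)| ,
\end{equation}
where $h$ runs over the unit vectors in the range of $E_O$. For $u$ in the domain of $\cA$ and $g=(\cA-i\lambda^m)u$, we have $(u,\bL_Xh)=(g,\cJ_Xh)$. Let $\chi$ be a cut-off function as above. The definition of the norms shows that $\cJ_XD_y^\alpha$, $|\alpha|\le m$, and $[\bL_X,\chi]D_y$ are bounded on the $h$ in question. So are the operators obtained from $\bL_X$ by differentiating its coefficients in $y$.

Suppose the $y$-derivatives of $u$ of order less than $l\le m$ are already estimated near the point. Apply \eqref{dual} to $v=\Delta(\chi u)$, where $\Delta$ is a product of $l$ difference quotients in $y$. Move $\chi\Delta^*$ past $\bL_X$. The main term is $(g,\cJ_X\chi\Delta^*h)$, and each commutator term leaves at most $l-1$ derivatives on $u$. All terms are bounded uniformly in the increments. Induction on $l$ gives \eqref{tangential}.

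For the converse, let $\eta\ne0$, $h\in C_c^\infty(\R_+;H)$ and $w\in\C^n$. With $\chi\in C_c^\infty(\R^q)$ of norm one, put
\begin{gather*}
e_r=r^{-q/4}\chi\big(r^{-1/2}(y-y_0)\big)e^{iy\cdot\eta/r},\qquad u_r=J(e_r\kappa_rh)+r^{-m}\Psi_r(e_rw),\\
u_0=J_\wedge(\eta)h+\phi_\wedge(\eta)(1-\Pi_\wedge(\eta))w .
\end{gather*}
Then $u_r\in\Dom_\Pi$ by compatibility. As $r\to0$,
\begin{equation*}
\|(rD_y)^\alpha u_r\|\to|\eta^\alpha|\,\|u_0\|,\qquad r^m\|Au_r\|\to\|A_\wedge(\eta)u_0\| .
\end{equation*}
So \eqref{tangential} gives $|\eta|^m\|u_0\|\le C\|A_\wedge(\eta)u_0\|$. The sections $u_0$ form a core for the realization in \eqref{SL}, which is therefore bounded below. The same holds for its adjoint, so it is bijective.
\end{proof}

\section{Examples}

We first reduce compatibility to one stratum at a time. Unwinding the recursion, every generated section is a limit in the graph norm of finite sums of \emph{elementary} ones. These are the test sections, and the sections $\Psi_rw=Jk$ attached to some stratum $Y$, with $w$ compactly supported away from the deeper strata.

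\begin{lemma}\label{compat}
The patches are compatible if the limit in \eqref{flux} vanishes whenever $Jk$ and $v$ are elementary sections for $A$ and $A^\star$ attached to the same stratum.
\end{lemma}

\begin{proof}
We show that $[u,v]=0$ for all elementary $u$ and $v$, by induction on the sum of the depths of the links of their strata. This is clear if one of them is a test section. Let $u=Jk$ be attached to $Y$. The section $J(1-\omega_t)k$ is a limit of sums of elementary sections attached to higher strata, so it is Green-orthogonal to $v$. Hence \eqref{flux} holds. If the two strata differ, then after possibly exchanging $u$ and $v$, the support of $v$ misses $Y$, and the limit is zero.
\end{proof}

\begin{example}[Classical conditions on faces]
Let $Z$ be a point and let $A$ have coefficients smooth up to $x=0$. The roots correspond to $1,x,\dots,x^{m-1}$, so \eqref{noncrit} holds. In Proposition~\ref{extension} we may take $\Phi_rw=r^m\kappa_r\,\omega\sum_{j<m}x^jw_j$. Then
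\begin{equation*}
\gamma_ru=\big(r^{j+1/2-m}\,\partial_x^ju|_{x=0}/j!\big)_{j<m}.
\end{equation*}
Let $B^l$ be a normal system of boundary operators of orders $m_l<m$. Written in terms of $\gamma_r$, the operators $r^{m_l+1/2-m}B^l$ form an $r$-family $B_r$ whose limit symbol is the usual principal symbol. Normality gives a triangular right inverse $C_r$, so $\Pi_r=C_rB_r$ is a boundary operator. Condition \eqref{SL} is the classical one, and the hypothesis of Lemma~\ref{compat} is Green's formula.
\end{example}

\begin{example}[Conditions of weight $c$]
Suppose no root along $Y$ has weight $c\in(0,m)$. Moving $c$ slightly, we may assume locally that $c=c_{i_0}$. Let $\Pi_r$ be the projection onto the blocks $i\le i_0$. Then $\Psi_r$ has weight $c$. Since $\beta_r$ is triangular, $\Psi_r^\star$ involves only the blocks $j\le i_0$, and so has weight $m-c$. By \eqref{noflux}, the two are Green-orthogonal at any pair of scales and in any pair of patches. Thus $\Pi_r$ is a boundary operator and Lemma~\ref{compat} applies.
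\end{example}

These two kinds of conditions can be combined freely on different strata. In particular, Theorem~\ref{main} applies to any elliptic system on a manifold with corners, with normal Shapiro--Lopatinskii conditions on the faces, once \eqref{noncrit} and \eqref{SL} are checked on the strata of higher codimension. We end with a case in which \eqref{SL} is automatic in every depth. It includes the Dirichlet problem for strongly elliptic systems on manifolds with corners, by the inequalities of G\aa rding and Hardy.

\begin{proposition}
Let $m$ be even, and suppose that for some $a>0$
\begin{equation*}
\Re(Au,u)\ge a\|\rho^{-m/2}u\|^2-C\|u\|^2,\qquad u\in C_c^\infty(X^\circ).
\end{equation*}
Impose conditions of weight $m/2$ on the strata in succession, and assume \eqref{noncrit} at each step. Then these conditions are defined and form an elliptic problem.
\end{proposition}

\begin{proof}
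Let $\rho_Z$ be the product of the defining functions of the link. We carry along the inductive hypothesis that $\rho_Z^{-m/2}J$ has order $-m/2$, and likewise for $J^\star$. Testing the assumed inequality on concentrated wave packets, as in the proof of Theorem~\ref{main}, gives
\begin{equation}\label{coercive}
\Re(A_\wedge(\theta)u,u)\ge a\|(x\rho_Z)^{-m/2}u\|^2
\end{equation}
for test sections $u$. The case $\theta=0$ gives the corresponding inequality for $\widehat P(\sigma)$ on the line of weight $m/2$.

Put $\varrho=\min(1,x\rho_Z)$. If $\varrho^{-m/2}u$ and $A_\wedge(\theta)u$ lie in $L^2$, then interior estimates on balls of radius comparable to $\varrho$ give $\varrho^{j-m/2}\nabla^ju\in L^2$ for $j\le m$, with $\nabla$ measured in the wedge metric. Test sections are dense in this norm, so \eqref{coercive} holds for $u$. In the same way, the inequality for $\widehat P(\sigma)$ extends to its domain. Hence no root has weight $m/2$, and the condition is defined.

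The sections $\Psi_rw$ then have weight $m/2+\delta$ for some $\delta>0$. So \eqref{coercive} holds on the domain in \eqref{SL}, and also on the domain of the adjoint. Both operators are therefore injective. For $\theta\ne0$ they have closed range by Lemma~\ref{cone}, and \eqref{SL} follows. Finally, Lemma~\ref{scale} and \eqref{hardy} show that $(x\rho_Z)^{-m/2}J_X$ has order $-m/2$ in each patch, which completes the induction.
\end{proof}

\end{document}
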